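\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{CN}{Combinatorial Nullstellensatz}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ve}{\varepsilon}

\title{Sun's additive theorem and products of alternants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B75; Secondary 05B15, 15A15, 20K99}

\begin{document}

\begin{abstract}
Z.-W. Sun proved that an odd number of $n$-element subsets of an abelian
group with cyclic torsion subgroup can always be ordered so that the $n$
termwise sums are distinct. We give a proof that needs no summation
identity, no exterior algebra and no Nullstellensatz. We attach to each set
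a determinant in a group ring. The product of these determinants is nonzero
and antisymmetric, so each of its monomials yields a solution. Antisymmetry
also gives a short proof of Sun's extension of the theorem to restricted
sums in a field, without the duality between determinants and permanents.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be $n$-element subsets of an abelian group of odd order.
Snevily \cite{Sn} conjectured in 1999 that the elements of $A$ can be paired
with those of $B$ so that no two pairs have the same sum. Alon \cite{A2}
settled the case of prime order. Dasgupta, K\'arolyi, Serra and Szegedy
\cite{DKSS} treated cyclic groups by placing them in the multiplicative
group of a field, and Arsovski \cite{Ar} proved the full conjecture. For
recent work on the variant in which $B$ may have repeated elements, see Sun
and Zhao \cite{SZ} and Hao and Ning \cite{HN}.

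The statement fails in every group of even order. Sun discovered that, for
cyclic groups, the parity of the order no longer matters when three sets are
added instead of two.

\begin{theorem}[Sun {\cite[Theorem 1.1]{Su2}}]\label{main}
Let $m$ and $n$ be positive integers with $m$ odd, and let $G$ be an
additive abelian group whose torsion subgroup is cyclic. Then any
$n$-element subsets $A_1,\ldots,A_m$ of $G$ have numberings
$A_i=\{a_{i1},\ldots,a_{in}\}$ for which the sums
\[
a_{1j}+\cdots+a_{mj}\qquad(j=1,\ldots,n)
\]
are pairwise distinct.
\end{theorem}

We know of three earlier proofs. The first and shortest
\cite[Lemma 2.1 and Theorem 2.1]{Su2} evaluates a signed sum of
$(n!)^{m-1}$ Vandermonde determinants, by expanding each of them and
reindexing the resulting sum over $m$ permutations. The second
\cite[Lemma 2.2 and Theorem 2.2]{Su2} computes a coefficient of a polynomial
in $2n$ variables and applies Alon's Combinatorial Nullstellensatz. The
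third, given for finite cyclic groups by Feng, Sun and Xiang
\cite[Section 4]{FSX}, evaluates the signed sum in an exterior algebra by
means of skew derivations.

Our proof has no sum to evaluate and no coefficient to compute. We form a
single product of $m$ factors in the group ring $\Z[G^n]$. We need two
properties of this product, and both are checked on one factor at a time.

\begin{remark}
Two ingredients are taken from the earlier proofs: the embedding of the
group in $\C^*=\C\setminus\{0\}$ (see \cite{DKSS,Su1,Su2}) and the
nonvanishing of a Vandermonde determinant. Our factors are the classical
alternants \cite[Section I.3]{Ma}, with exponents in $G$ instead of $\Z$.
Such determinants over a group algebra appear, for another purpose, in
Meshulam \cite[Section 4.1]{Me}, and group rings were applied to Snevily's
problem by Gao and Wang \cite{GW}. Remark \ref{compare} gives the exact
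relation of our argument to those of \cite{Su2} and \cite{FSX}.
\end{remark}

Sun also obtained the following more general result on restricted sums.

\begin{theorem}[Sun {\cite[Theorem 1.2]{Su2}}]\label{field}
Suppose that the positive integers $h,k,l,m,n$ satisfy $k-1\ge m(n-1)$ and
$l-1\ge h(n-1)$, and put
\begin{equation}\label{KL}
K=(k-1)n-(m+1)\binom n2,\qquad L=(l-1)n-(h+1)\binom n2.
\end{equation}
Let $F$ be a field whose characteristic is zero or exceeds $\max\{K,L\}$.
For $1\le i\le n$, let $A_i,B_i\subseteq F$ have $k$ and $l$ elements
respectively, and let $P_i,Q_i\in F[x]$ be monic of degrees $m$ and $h$
respectively. Let $c_1,\ldots,c_n\in F$ be distinct, and let
$S,T\subseteq F$ satisfy $|S|\le K$ and $|T|\le L$. Then one can choose
$a_i\in A_i$ and $b_i\in B_i$ $(1\le i\le n)$ so that
$\sum_i a_i\notin S$, $\sum_i b_i\notin T$, and
\[
a_ib_ic_i\ne a_jb_jc_j,\qquad P_i(a_i)\ne P_j(a_j),\qquad
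Q_i(b_i)\ne Q_j(b_j)
\]
whenever $i\ne j$.
\end{theorem}

The proof in \cite[Sections 3 and 4]{Su2} passes from a determinant to a
permanent and back, using two coefficient theorems of \cite{Su1} and a dual
version of each. We replace all four by antisymmetry and one application of
the multinomial theorem.

Throughout, $S_n$ is the symmetric group on $\{1,\ldots,n\}$ and
$\ve(\sigma)$ is the sign of $\sigma\in S_n$. We write
$[x_1^{k_1}\cdots x_n^{k_n}]f$ for the coefficient of
$x_1^{k_1}\cdots x_n^{k_n}$ in $f$. Theorem \ref{main} is proved in
Section 2 and Theorem \ref{field} in Section 3. The two sections are
independent.

\section{Proof of Theorem \ref{main}}

We write the elements of the group ring $\Z[G^n]$ as finite integer
combinations of monomials $x_1^{g_1}\cdots x_n^{g_n}$ with
$g_1,\ldots,g_n\in G$. Monomials are multiplied by adding exponents. For
$G=\Z/N\Z$, these are ordinary polynomials with exponents read modulo $N$.

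\begin{proof}[Proof of Theorem \ref{main}]
Passing to the subgroup generated by $A_1\cup\cdots\cup A_m$, we may assume
that $G=\Z^r\oplus\Z/N\Z$. Sending the standard generators to $r$ distinct
primes and a primitive $N$th root of unity gives an injective homomorphism
$\chi\colon G\to\C^*$.

For an $n$-element set $A=\{a_1,\ldots,a_n\}\subseteq G$, numbered in any
fixed way, put
\[
D_A=\det\bigl(x_j^{a_i}\bigr)_{1\le i,j\le n}
=\sum_{\sigma\in S_n}\ve(\sigma)\,
x_1^{a_{\sigma(1)}}\cdots x_n^{a_{\sigma(n)}}\in\Z[G^n],
\]
and let
\[
D=D_{A_1}\cdots D_{A_m}.
\]
The ring homomorphism $\Z[G^n]\to\C$ given by $x_j^g\mapsto\chi(g)^{j-1}$
takes $D_A$ to the Vandermonde determinant of the distinct numbers
$\chi(a_1),\ldots,\chi(a_n)$. So it takes $D$ to a product of nonzero
numbers, and hence $D\ne0$.

Choose any monomial $x_1^{g_1}\cdots x_n^{g_n}$ whose coefficient $c\in\Z$
in $D$ is nonzero. It is a product of one monomial from each $D_{A_i}$, so
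there are numberings $A_i=\{a_{i1},\ldots,a_{in}\}$ with
$g_j=a_{1j}+\cdots+a_{mj}$ for all $j$. Suppose that $g_s=g_t$ with
$s\ne t$. Interchanging $x_s$ and $x_t$ then fixes this monomial. But it
changes the sign of every $D_{A_i}$, and therefore of $D$, because $m$ is
odd. Thus $c=-c$, a contradiction.
\end{proof}

\begin{example}
Take $A=G=\Z/2\Z$, so that $n=2$ and $x_1^2=x_2^2=1$. Then
\[
D_A=x_2-x_1,\qquad D_A^2=2-2x_1x_2,\qquad D_A^3=4x_2-4x_1.
\]
In every monomial of the square the two exponents are equal, and in every
monomial of the cube they differ.
\end{example}

\begin{remark}\label{compare}
If one multiplies out $D$ and regroups the terms into $(n!)^{m-1}$
alternants, one gets the antisymmetric tensor corresponding to the signed
sum of wedge products in \cite[Section 4]{FSX}. Applying
$x_j^g\mapsto\chi(g)^{j-1}$ to that expansion gives the identity of
\cite[Lemma 2.1]{Su2}. So the same object underlies all three arguments.
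The saving comes from keeping it in factored form, where the expansion and
the identity are unnecessary.
\end{remark}

\section{Proof of Theorem \ref{field}}

Note that $K\ge(m-1)\binom n2\ge0$ in \eqref{KL}, and likewise $L\ge0$.
The calculation in the next lemma is the classical one behind Frobenius's
formula for the number of standard Young tableaux. For its use in additive
problems, compare \cite{ANR} and \cite{Su1}.

\begin{lemma}\label{coef}
Let $k,m,n$ be positive integers with $k-1\ge m(n-1)$, let $K$ be as in
\eqref{KL}, and put
\[
f=(x_1+\cdots+x_n)^K\prod_{1\le i<j\le n}(x_j^m-x_i^m)
\in\Z[x_1,\ldots,x_n].
\]
Then there is an integer $\alpha$ dividing $K!$ such that
\[
\bigl[x_1^{k-\sigma(1)}\cdots x_n^{k-\sigma(n)}\bigr]f=\ve(\sigma)\alpha
\qquad\text{for all }\sigma\in S_n.
\]
\end{lemma}

\begin{proof}
Since $f$ is antisymmetric, the equality holds with
$\alpha=[x_1^{k-1}x_2^{k-2}\cdots x_n^{k-n}]f$. It remains to show that
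$\alpha$ divides $K!$.

Put $t_j=k-1-(j-1)m$, so that $t_1>\cdots>t_n\ge0$. The product over $i<j$
in $f$ equals $\det(x_i^{(j-1)m})$. With the convention $1/s!=0$ for $s<0$,
the multinomial theorem gives
\[
\alpha=K!\,\det\Bigl(\frac1{(t_j-i+1)!}\Bigr)_{1\le i,j\le n}
=\frac{K!}{t_1!\cdots t_n!}\prod_{1\le i<j\le n}(t_j-t_i).
\]
The second equality is Vandermonde's formula, since
$t!/(t-i+1)!=\prod_{s=0}^{i-2}(t-s)$ is a monic polynomial in $t$ of degree
$i-1$. For fixed $i$, the numbers $t_i-t_j$ with $j>i$ are distinct elements
of $\{1,\ldots,t_i\}$, so their product divides $t_i!$. Hence $K!/\alpha$ is
an integer.
\end{proof}

We use the following theorem of Alon \cite[Theorem 1.2]{A1}.

\begin{CN}
Let $F$ be a field, and suppose that $\Phi\in F[z_1,\ldots,z_q]$ has total
degree $d_1+\cdots+d_q$ and $[z_1^{d_1}\cdots z_q^{d_q}]\Phi\ne0$. If
$E_1,\ldots,E_q\subseteq F$ and $|E_i|>d_i$ for each $i$, then $\Phi$ is
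nonzero at some point of $E_1\times\cdots\times E_q$.
\end{CN}

\begin{proof}[Proof of Theorem \ref{field}]
Write $X=x_1+\cdots+x_n$ and $Y=y_1+\cdots+y_n$. As in \cite{Su2}, it
suffices to find a point of
$A_1\times\cdots\times A_n\times B_1\times\cdots\times B_n$ at which the
polynomial
\begin{align*}
\Phi={}&\prod_{1\le i<j\le n}\bigl(P_j(x_j)-P_i(x_i)\bigr)
\bigl(Q_j(y_j)-Q_i(y_i)\bigr)(c_jx_jy_j-c_ix_iy_i)\\
&\times X^{K-|S|}\,Y^{L-|T|}\prod_{s\in S}(X-s)\prod_{t\in T}(Y-t)
\end{align*}
does not vanish. Its degree is at most
\[
(m+h+2)\binom n2+K+L=(k-1)n+(l-1)n.
\]
Let $f$ and $\alpha$ be as in Lemma \ref{coef}, and let $g$ and $\beta$ be
their counterparts with $l,h,L$ in place of $k,m,K$. The homogeneous part of
$\Phi$ of degree $(k-1)n+(l-1)n$ is
\[
f(x_1,\ldots,x_n)\,g(y_1,\ldots,y_n)
\sum_{\sigma\in S_n}\ve(\sigma)\prod_{i=1}^n(c_ix_iy_i)^{\sigma(i)-1}.
\]
By Lemma \ref{coef}, the coefficient of $\prod_{i=1}^nx_i^{k-1}y_i^{l-1}$ in
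$\Phi$ is therefore
\[
\sum_{\sigma\in S_n}\bigl(\ve(\sigma)\alpha\bigr)
\bigl(\ve(\sigma)\beta\bigr)\,\ve(\sigma)\prod_{i=1}^nc_i^{\sigma(i)-1}
=\alpha\beta\prod_{1\le i<j\le n}(c_j-c_i).
\]
This is nonzero in $F$, because the $c_i$ are distinct and $\alpha\beta$
divides $K!\,L!$, which is nonzero in $F$. The Combinatorial
Nullstellensatz now supplies the required point.
\end{proof}

\begin{remark}
For $k=l=n$ and $m=h=1$, the cancellation of two signs in the last display
is Sun's proof of \cite[Lemma 2.2]{Su2}. Our observation is that this
cancellation uses only the antisymmetry of $f$ and $g$, so it works in the
general case as well.
\end{remark}

\end{document}
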